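\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\sat}{sat}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The saturation number for cancellative hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\TT_k$ be the family of $k$-uniform hypergraphs with three edges,
one of which contains the symmetric difference of the other two.
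Hypergraphs containing no member of $\TT_k$ are called cancellative,
and $\sat(n,\TT_k)$ is the least size of a maximal cancellative
$k$-uniform hypergraph on $n$ vertices. Pikhurko showed that
$n-O(\log n)\le\sat(n,\TT_k)\le n-k+1$ for fixed $k$, and conjectured
that the upper bound is exact. We confirm this in every uniformity for
all large $n$: if $k\ge3$ and $n\ge15k^2$, then
$\sat(n,\TT_k)=n-k+1$. The proof uses linear algebra and a double
count around vertices of small degree.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Three distinct $k$-sets form a \emph{triangle} if one of them contains
the symmetric difference of the other two. The \emph{triangular family}
$\TT_k$ consists of all $k$-uniform hypergraphs formed by a triangle.
A $k$-uniform hypergraph $\HH$ is \emph{cancellative} if no three of its
edges form a triangle. Equivalently, $A\cup C=B\cup C$ implies $A=B$
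for all edges $A,B,C$. We call $\HH$ \emph{$\TT_k$-saturated} if it is
cancellative and ceases to be so when any further $k$-subset of its
vertex set is made an edge. Put
\[
 \sat(n,\TT_k)=\min\{|E(\HH)|:\HH\text{ is $\TT_k$-saturated and }
 |V(\HH)|=n\}.
\]

The family $\TT_2$ consists of the graph $K_3$, and
$\sat(n,\TT_2)=n-1$ is the first case of the theorem of Erd\H{o}s,
Hajnal and Moon~\cite{EHM} on graphs saturated for cliques.
Bollob\'as~\cite{Bol65} extended their theorem to complete hypergraphs,
and Erd\H{o}s, F\"uredi and Tuza~\cite{EFT} treated several families of
hypergraphs with few edges. For an arbitrary finite family of
$k$-uniform hypergraphs, the saturation number is $O(n^{k-1})$ by a
theorem of Pikhurko~\cite{Pik99}.

The largest size of a cancellative hypergraph was determined by
Bollob\'as~\cite{Bol74} for $k=3$ and by Sidorenko~\cite{Sid} for $k=4$.
Pikhurko~\cite{Pik04} considered the corresponding saturation problem.
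The $k$-sets containing a fixed $(k-1)$-set form a $\TT_k$-saturated
hypergraph with $n-k+1$ edges, and he conjectured that this example is
optimal. See also the survey of Currie, Faudree, Faudree and
Schmitt~\cite{CFFS}.

\begin{conjecture}[Pikhurko~\cite{Pik04}]\label{conj:main}
For $n>k\ge3$,
\[
 \sat(n,\TT_k)=n-k+1.
\]
\end{conjecture}

In the same paper, Pikhurko proved the case $k=3$. For every fixed $k$,
he obtained the lower bound $\sat(n,\TT_k)\ge n-O(\log n)$. This gives
the leading term, but for $k\ge4$ it leaves a gap that grows with $n$.

We close this gap in every uniformity.

\begin{theorem}\label{thm:main}
For all integers $k\ge3$ and $n\ge15k^2$,
\[
 \sat(n,\TT_k)=n-k+1.
\]
\end{theorem}

For each $k\ge4$, the theorem leaves the finitely many orders $n<15k^2$
of Conjecture~\ref{conj:main} undecided. The restriction on $n$ enters
only through the counting argument in Lemma~\ref{lem:count}.

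The proof makes use of the idea behind Bondy's theorem~\cite{Bon}, which
says that $m$ distinct sets can be told apart by their intersections
with some set of at most $m-1$ elements. We need its well-known linear
algebra form, in which these elements index a basis for the columns of
a matrix; see Babai and Frankl~\cite{BF}. In a hypergraph with at most
$n-k$ edges, this provides $k$-sets containing no symmetric difference
of two edges.

Such a $k$-set can still create a triangle, because its symmetric
difference with one edge may lie inside another edge. The main step is
to exclude this when some vertex has degree one. We choose the column
basis in two stages, starting inside the edge through that vertex.
The bound on the number of edges then leaves one spare vertex, and a
second dimension argument shows that one spare vertex is enough.
Thus a counterexample has minimum degree at least two. A double count
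shows that it must then have fewer than $15k^2$ vertices.

Section~\ref{sec:prelim} contains the notation, the upper bound and the
consequences of Bondy's argument. In Section~\ref{sec:proof} we deal
with the two possibilities for the minimum degree and deduce
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n>k\ge3$, and $\HH$ is a $k$-uniform hypergraph without
repeated edges on a set $V$ of $n$ vertices. We write $m$ for its number
of edges. The degree $d(v)$ of a vertex $v$ counts the edges through
$v$, and $N(v)$ denotes the union of these edges. Hence
$|N(v)|\le k\,d(v)$, and $v\in N(v)$ unless $v$ is isolated. Two distinct
vertices are \emph{adjacent} if some edge contains both. The indicator
vector of a set $A$ is denoted by $\one_A$.

A \emph{difference} of $\HH$ is a set $A\sd B$, where $A$ and $B$ are
distinct edges. Since $|A|=|B|$, every difference has positive even
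size. A set of vertices is \emph{difference-free} if it contains no
difference. Neither $A$ nor $B$ can contain $A\sd B$, so $\HH$ is
cancellative exactly when all its edges are difference-free.
Two vertices $u,v$ are \emph{twins} if $\{u,v\}$ is a difference.
This means that $K\cup\{u\}$ and $K\cup\{v\}$ are both edges for some
$(k-1)$-set $K$. The relation of being twins need not be transitive.

A new edge can be either the containing set of a triangle or one of the
other two sets. Therefore a cancellative hypergraph $\HH$ fails to be
$\TT_k$-saturated if and only if there is a $k$-set $E\subseteq V$,
not an edge of $\HH$, such that
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{it:free} $E$ is difference-free, and
\item\label{it:cover} there are no distinct edges $A,B$ with
$E\sd A\subseteq B$.
\end{enumerate}
We call such a set $E$ \emph{addable}. Note that
\begin{equation}\label{eq:cover}
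 E\sd A\subseteq B
 \quad\Longleftrightarrow\quad E\setminus B=A\setminus B
 \quad\Longrightarrow\quad E\subseteq A\cup B.
\end{equation}
In particular, a difference-free $k$-set is addable whenever it is not
contained in a union of at most two edges.

For completeness, we check the example from the introduction. Fix a
$(k-1)$-set $K\subseteq V$ and take the edges $K\cup\{v\}$ with
$v\in V\setminus K$. The differences are precisely the pairs in
$V\setminus K$. Each edge has just one vertex outside $K$, whereas every
other $k$-set has at least two. The hypergraph is therefore
$\TT_k$-saturated, and
\begin{equation}\label{eq:upper}
 \sat(n,\TT_k)\le n-k+1.
\end{equation}

\subsection{Extending difference-free sets}

We begin with the standard fact underlying the linear algebra proof of
Bondy's theorem.

\begin{lemma}\label{lem:basis}
Let $X$ be a finite set and let $L$ be a subspace of $\RR^X$. There is a
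set $Y\subseteq X$ with $|Y|=\dim L$ such that no nonzero vector of $L$
vanishes on $Y$.
\end{lemma}

\begin{proof}
If $L=\{0\}$, take $Y=\varnothing$. Otherwise, write a basis of $L$ as
the rows of a matrix, and let $Y$ index a basis for its columns. The
square submatrix on these columns is nonsingular, so no nontrivial
combination of the rows vanishes on $Y$.
\end{proof}

This already places two restrictions on a saturated hypergraph with too
few edges.

\begin{lemma}\label{lem:triple}
Suppose that $\HH$ is $\TT_k$-saturated and $m\le n-k$. Then $\HH$ has no
isolated vertex, and among any three vertices there are two that are
adjacent or are twins.
\end{lemma}

\begin{proof}
The empty hypergraph is not saturated, so $m\ge1$. We first show that
every difference-free set $S$ with $|S|\le k$ is contained in a
difference-free $k$-set. For distinct edges $A,B$, restrict the vector
$\one_A-\one_B$ to $V\setminus S$. Each restriction is nonzero because
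$S$ is difference-free, and together they span a space of dimension at
most $m-1$. By Lemma~\ref{lem:basis}, some set $Y\subseteq V\setminus S$
of size at most $m-1$ meets every difference. The set $V\setminus Y$ is
difference-free, contains $S$, and has more than $k$ elements. Any
$k$-set between $S$ and $V\setminus Y$ is as required.

Now let $S$ consist either of one isolated vertex, or of three vertices
no two of which are adjacent or twins. In both cases $S$ is
difference-free, since differences have positive even size. In both
cases $S$ is not contained in a union of at most two edges. As $k\ge3$,
we can extend $S$ to a difference-free $k$-set. This set is addable
by~\eqref{eq:cover}, contrary to saturation.
\end{proof}

\section{Small degrees and proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We show first that a saturated hypergraph with at most $n-k$ edges has
no vertex of degree one. We then bound the order of a cancellative
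hypergraph that has minimum degree at least two and satisfies the
conclusion of Lemma~\ref{lem:triple}.

\subsection{A vertex of degree one}\label{sec:one}

Suppose that a vertex $x$ lies in a single edge $A_0$. If a $k$-set $E$
contains $x$, then by~\eqref{eq:cover} every violation of
condition~\ref{it:cover} involves $A_0$. We construct $E$ by replacing a
subset $Y$ of $A_0$ with a set $T$ of outside vertices. The choice of
$T$ prevents $A_0$ from serving as the edge $B$ in~\ref{it:cover}.
Together with the choice of $Y$, it also prevents $A_0$ from serving
as the edge $A$.

\begin{lemma}\label{lem:one}
If $\HH$ is $\TT_k$-saturated and $m\le n-k$, then every vertex has
degree at least two.
\end{lemma}

\begin{proof}
There is no isolated vertex by Lemma~\ref{lem:triple}. Suppose that
$d(x)=1$, and list the edges as $A_0,A_1,\ldots,A_{m-1}$ with $x\in A_0$.
Put
\[
 K=A_0\setminus\{x\},\qquad U=V\setminus A_0,
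\]
so that $|U|=n-k\ge m$. For $0\le i\le m-1$, let $f_i\in\RR^{K\cup U}$
be the restriction of $\one_{A_i}-\one_{A_0}$ to $K\cup U$. Thus
$f_0=0$, and
\begin{equation}\label{eq:vectors}
 f_i|_K=-\one_{K\setminus A_i},\qquad f_i|_U=\one_{A_i\cap U}.
\end{equation}
Let $L$ be the span of these vectors, and define
\[
 L_K=\{f|_K:f\in L\},\qquad W=\{f\in L:f|_K=0\},\qquad r=\dim L_K.
\]
Then
\begin{equation}\label{eq:dimension}
 r+\dim W=\dim L\le m-1.
\end{equation}
If $r=0$, every edge contains $K$ by~\eqref{eq:vectors}. The edges then
cover only $k-1+m<n$ vertices, leaving an isolated vertex. Hence $r\ge1$.

Apply Lemma~\ref{lem:basis} to $L_K$ to obtain a set $Y\subseteq K$ of
size $r$ such that
\begin{equation}\label{eq:Y}
 f\in L\text{ and }f|_Y=0\quad\Longrightarrow\quad f|_K=0.
\end{equation}
The vectors of $W$ are supported on $U$. A second application gives a
set $Z\subseteq U$ of size $\dim W$ such that
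\begin{equation}\label{eq:Z}
 f\in W\text{ and }f|_Z=0\quad\Longrightarrow\quad f=0.
\end{equation}
By~\eqref{eq:dimension},
\[
 |U\setminus Z|\ge m-(m-1-r)=r+1.
\]
Choose $J\subseteq U\setminus Z$ with $|J|=r+1$.

We claim that some $r$-subset $T$ of $J$ satisfies
\begin{equation}\label{eq:T}
 T\ne A_i\cap U\qquad(0\le i\le m-1).
\end{equation}
Otherwise, for each $z\in J$ there is an index $i(z)$ with
$A_{i(z)}\cap U=J\setminus\{z\}$. The $r+1$ vectors $f_{i(z)}|_K$ lie in
the $r$-dimensional space $L_K$. Hence there are real numbers $c_z$,
not all zero, for which
\[
 g=\sum_{z\in J}c_zf_{i(z)}\in W.
\]
By~\eqref{eq:vectors}, the restriction $g|_U$ is supported on $J$. Thus
$g$ vanishes on $Z$, and~\eqref{eq:Z} gives $g=0$. Put
$c=\sum_{z\in J}c_z$. Evaluating $g$ at $z\in J$ gives $c-c_z=0$.
Summing over $J$ gives $rc=0$. Since $r\ge1$, we get $c=0$, and so every
$c_z$ is zero. This contradiction proves the claim.

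Fix a set $T$ as in~\eqref{eq:T}, and put
\[
 E=(A_0\setminus Y)\cup T.
\]
Since $|Y|=|T|=r\ge1$, this is a $k$-set that contains $x$ and differs
from $A_0$. It is therefore not an edge. We verify that it is addable.

Let $i\ne j$. The vector $f_i-f_j\in L$ has support
$(A_i\sd A_j)\setminus\{x\}$, which is nonempty because every difference
has at least two elements. By~\eqref{eq:Y} and~\eqref{eq:Z}, this support
meets $Y\cup Z$. The set $E$ is disjoint from $Y\cup Z$, so
$A_i\sd A_j\nsubseteq E$. This is condition~\ref{it:free}.

Suppose next that $E\sd A_i\subseteq A_j$ for some $i\ne j$.
By~\eqref{eq:cover}, we have $x\in A_i\cup A_j$, so $i=0$ or $j=0$.
If $j=0$, then~\eqref{eq:cover} gives
\[
 T=E\setminus A_0=A_i\setminus A_0=A_i\cap U,
\]
contrary to~\eqref{eq:T}. If $i=0$, then $Y\cup T\subseteq A_j$.
In particular $f_j$ vanishes on $Y$, and hence on $K$
by~\eqref{eq:Y}. This says that $K\subseteq A_j$, so $A_j$ has at most
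one vertex in $U$. As $\varnothing\ne T\subseteq A_j\cap U$, we obtain
$T=A_j\cap U$, again contrary to~\eqref{eq:T}.
Thus~\ref{it:cover} holds as well, and $\HH$ is not saturated,
a contradiction.
\end{proof}

\subsection{Minimum degree at least two}\label{sec:two}

Under the conclusion of Lemma~\ref{lem:triple}, all but $O(k^2)$
vertices turn out to be twins of one of at most two chosen vertices.
These twins account for all but $O(k^2)$ edges, one edge for each twin.
When $n$ is large, the edges left over are too few to give the twins
the degrees they must have.

\begin{lemma}\label{lem:count}
Suppose that $\HH$ is cancellative, that $m\le n$, and that every vertex
has degree at least two. Suppose also that among any three vertices
there are two that are adjacent or are twins. Then $n<15k^2$.
\end{lemma}

\begin{proof}
We start with an estimate for an arbitrary vertex $w$. Let $X$ be a set
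of twins of $w$, each of degree at least $d(w)$. Let $\GG$ be a set of
edges such that every vertex of $X$ lies in at most one edge outside
$\GG$. We claim that
\begin{equation}\label{eq:twins}
 |X|\le2|\GG|.
\end{equation}
For each $y\in X$, choose a $(k-1)$-set $K_y$ such that $K_y\cup\{w\}$
and $K_y\cup\{y\}$ are edges. There are at most $d(w)$ possibilities
for $K_y$. If $y\ne y'$ and $K_y=K_{y'}$, then $\{y,y'\}$ is a difference
and so lies in no edge. Consequently, every edge contains at most $d(w)$
vertices of $X$. Counting incidences between $X$ and $\GG$ gives
\[
 (d(w)-1)|X|\le d(w)|\GG|,
\]
and~\eqref{eq:twins} follows because $d(w)\ge2$.

Choose a vertex $u$ of minimum degree. Then $d(u)\le km/n\le k$, and
$N_1=N(u)$ has size at most $k^2$. Let $X_1$ be the set of twins of $u$
outside $N_1$, and put
\[
 R=V\setminus(N_1\cup X_1).
\]
No vertex of $R$ is equal to $u$, adjacent to $u$, or a twin of $u$.
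For each $y\in X_1$, choose an edge $A_y$ obtained from an edge through
$u$ by replacing $u$ with $y$. Then
\begin{equation}\label{eq:first}
 A_y\setminus N_1=\{y\}\qquad(y\in X_1),
\end{equation}
so these edges are distinct and avoid $R$. Let $\GG_1$ be the set of all
other edges. We have
\begin{equation}\label{eq:G1}
 |\GG_1|=m-|X_1|\le n-|X_1|=|N_1|+|R|.
\end{equation}
We distinguish two cases by the size of $R$.

\smallskip
\noindent\textit{Case 1: $|R|\le k^2$.}
By~\eqref{eq:first}, each vertex of $X_1$ lies in exactly one edge
outside $\GG_1$. Its degree is at least $d(u)$ by the choice of $u$.
Thus~\eqref{eq:twins} gives $|X_1|\le2|\GG_1|$, and
\[
 n=|N_1|+|R|+|X_1|\le3(|N_1|+|R|)\le6k^2.
\]

\smallskip
\noindent\textit{Case 2: $|R|>k^2$.}
Choose $v\in R$ of least degree among the vertices of $R$. Every edge
meeting $R$ belongs to $\GG_1$, so~\eqref{eq:G1} gives
\[
 d(v)\le\frac{k|\GG_1|}{|R|}
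 \le k\left(1+\frac{|N_1|}{|R|}\right)<2k.
\]
Hence $N_2=N(v)$ has size less than $2k^2$. Put $X_2=R\setminus N_2$.
For $y\in X_2$, the vertices $u,v,y$ are distinct and pairwise
nonadjacent, and neither $v$ nor $y$ is a twin of $u$. By hypothesis,
$y$ must be a twin of $v$. We may therefore choose edges $A_y$ with
\begin{equation}\label{eq:second}
 A_y\setminus N_2=\{y\}\qquad(y\in X_2).
\end{equation}
These edges are distinct, and they belong to $\GG_1$ because they meet
$R$. Remove them from $\GG_1$, and call the remaining set $\GG_2$. Then
\begin{equation}\label{eq:G2}
 |\GG_2|\le|N_1|+|R|-|X_2|\le|N_1|+|N_2|<3k^2.
\end{equation}

The vertices outside $N_1\cup N_2$ are precisely those of
$X_1\setminus N_2$ and $X_2$. By~\eqref{eq:first} and~\eqref{eq:second},
the only edge outside $\GG_2$ containing such a vertex $y$ is $A_y$.
The vertices of $X_1\setminus N_2$ are twins of $u$ of degree at least
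$d(u)$, and the vertices of $X_2$ are twins of $v$ of degree at least
$d(v)$. Applying~\eqref{eq:twins} to $u$ and to $v$, we obtain
\[
 |X_1\setminus N_2|\le2|\GG_2|,\qquad |X_2|\le2|\GG_2|.
\]
Together with~\eqref{eq:G2}, this yields
\[
 n\le|N_1|+|N_2|+4|\GG_2|<15k^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The upper bound is~\eqref{eq:upper}. For the lower bound, suppose that
$\HH$ is $\TT_k$-saturated, has $n\ge15k^2$ vertices, and has $m\le n-k$
edges. By Lemma~\ref{lem:triple}, any three vertices include two that
are adjacent or are twins. By Lemma~\ref{lem:one}, every vertex has
degree at least two. Lemma~\ref{lem:count} now gives $n<15k^2$, a
contradiction. Hence $\sat(n,\TT_k)\ge n-k+1$.
\end{proof}

\end{document}
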